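\documentclass[prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ph}{\mathrm{phys}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Physical Hilbert Space of $q$-deformed 3D Loop Gravity in Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a negative cosmological constant, the states of Euclidean 3D loop quantum gravity are spin networks of a quantum group at real $q$, and their physical scalar product is an infinite Turaev-Viro sum. We study this sum for an arbitrary cellular graph on a closed surface of genus $g\geq2$. For every compact simply connected semisimple gauge group, we prove that it converges, is independent of the graph and is positive semi-definite. It therefore defines a Hilbert space, on which the moduli algebra of the combinatorial quantization acts with the reality conditions of complex Chern-Simons theory. For $\SU(2)$ we prove that the null states are exactly the flatness constraints, and we diagonalize the Wilson loops of a pants decomposition. Their joint spectrum is simple, with lengths in $|\ln q|\,\N$ and continuous twist angles. This lifts the classical equivalence between loop gravity and Chern-Simons theory to the quantum level.
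\end{abstract}

\maketitle

\section*{Introduction}

Gravity in three dimensions is simple enough for its different quantizations to be compared exactly. In Euclidean signature with $\Lambda<0$, it is a $\SL(2,\C)$ Chern-Simons theory \cite{Witten}, and there are two ways to quantize it on a graph. The combinatorial quantization starts from the Fock-Rosly bracket \cite{FR} and produces a non-commutative algebra of Wilson loops, the moduli algebra \cite{AGS,BNR}. The $q$-deformed loop gravity approach starts from holonomies and non-abelian fluxes \cite{BDGL} and produces $\mathcal{U}_q(\mathfrak{su}(2))$ spin networks, with $q$ real, subject to flatness constraints \cite{BDG}.

Dupuis, Livine and Pan showed that, on the torus, the loop gravity phase space is a partial gauge fixing of the Fock-Rosly phase space \cite{DLP}. They expected the two quantizations to be equivalent for any graph and topology. At the classical level, Spies has since related the two Poisson structures on a large class of ribbon graphs \cite{Spies}; see also the earlier work of Frolov \cite{Frolov}. At the quantum level, the equivalence is known for $\Lambda=0$ \cite{MN} and for finite-dimensional semisimple Hopf algebras \cite{Meusburger}. When there are finitely many representations, the physical scalar product comes from an orthogonal projector \cite{Kirillov,Pranzetti}. For generic $q$, the algebraic side is understood: the moduli algebra is the skein algebra of the surface \cite{BFK2,BZBJ,BFR}. Unitary representations of the $\SL(2,\C)$ moduli algebra were constructed in \cite{BNR}, by a method that does not start from spin networks.

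What is missing at real $q$ is the physical scalar product between spin networks. It is an infinite sum, and it cannot come from a spectral projection, because the flat value of the holonomy lies outside its kinematical spectrum. Bullock, Frohman and Kania-Bartoszy\'nska proved that the sum converges for $\SU(2)$ and defines a trace on the skein algebra \cite{BFK}, and Frohman and Zhong treated $\SU(3)$ \cite{FZ}. The same sums are the correlators of $q$-deformed 2D Yang-Mills theory at zero area, which physical arguments identify with Schur correlators of class $\cS$ theories \cite{GRRY,TW}. Gaiotto and Teschner conjectured that Schur correlators define a positive definite scalar product, and proposed its completion as the Hilbert space of complex Chern-Simons theory \cite{GT}; see also \cite{Gaiotto}. They verify positivity in examples with a Lagrangian description. For $\mathfrak{sl}_2$, their localization formulas predict the spectrum that we derive below. In higher rank, the theories attached to closed surfaces of genus $g\geq 2$ have no known Lagrangian. To our knowledge, positivity of the Turaev-Viro sum on these surfaces has not been proved.

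\medskip

The purpose of this paper is to construct the physical Hilbert space for every closed surface of genus $g\geq2$, every cellular graph and every $0<q<1$. We first prove that the physical scalar product converges, is independent of the graph and is positive semi-definite, for any compact simply connected semisimple gauge group. We then solve the $\SU(2)$ theory. Its scalar product is positive definite on the moduli algebra, so that the loop gravity Hilbert space is a completion of that algebra, and the Wilson loops of a pants decomposition form a complete set of commuting observables, whose spectrum we compute. If one grants the identification with Schur correlators, this proves the conjecture of \cite{GT} on closed surfaces for $\mathfrak{sl}_2$, and its non-strict form in every rank.

Section \ref{sec:review} recalls the kinematical setting. Section \ref{sec:product} establishes convergence and positivity, by cutting the surface along closed curves. Section \ref{sec:SU2} contains the solution of the $\SU(2)$ theory.

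\section{Reviewing $q$-deformed spin networks}
\label{sec:review}

We begin with the kinematical states, the flatness constraints and the graphical tools used later. The material of this section is standard.

\subsection{Spin Networks and Flatness Constraints}

{\bf Representations:}
Let $K$ be a compact simply connected semisimple group and $0<q<1$. The finite-dimensional unitary representations of the quantum group $K_q$ form a $C^*$-tensor category with duals \cite{NT}. We use the standard duals. The quantum trace $\Tr$ is then positive and spherical, and bending the legs of an intertwiner preserves its norm $\|\alpha\|_2^2=\Tr\,\alpha^*\alpha$. Since $q$ is real, the braiding satisfies $c_{U,U'}^*=c_{U',U}$.

The letters $x,y,z$ denote irreducible representations in Sections \ref{sec:review} and \ref{sec:product}. The quantum dimension $d_x\geq1$ grows exponentially with the highest weight, so
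\be
\sum_x d_x^{-2}<\infty\,.
\label{zeta}
\ee
For $\SU(2)$, we label representations by twice the spin, $x\in\N=\{0,1,2,\dots\}$, and $d_x=q^{x}+q^{x-2}+\dots+q^{-x}$. For any representation $U$ we have the completeness relation
\be
\mathrm{id}_U=\sum_x d_x\sum_\alpha \alpha\,\alpha^*\,,
\label{complete}
\ee
where $\alpha$ runs over an orthonormal basis of $\Hom(x,U)$.

\medskip

{\bf Nets and the moduli algebra:}
A net on an oriented surface $F$ is an embedded graph with representations on its edges and intertwiners at its vertices. It may end on $\partial F$ with prescribed labels. We write $\cS(F)$ for the span of nets modulo the relations that hold inside discs. Reversing the edges of a net $a$ and taking the adjoints of its intertwiners gives a net $\bar a$ on the surface with the opposite orientation.

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq2$, and let $\Gamma\subset\Sigma$ be a graph whose faces are discs. Removing a small disc from each face leaves the ribbon graph $\Sigma_\Gamma$. The space $\cS(\Sigma_\Gamma)$ is the space of finite combinations of spin networks on $\Gamma$, which solve the Gauss constraints. The quantum flatness constraints state that the holonomy around each face is trivial in every representation. Graphically, they are the differences $b-b'$ of nets related by sliding a strand across a hole. These differences span the kernel of the surjection\footnote{Both descriptions can be found in \cite{Kirillov}. They are stated there for finitely many irreducibles, but rely only on \eqref{complete} and on isotopy.}
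\be
\cS(\Sigma_\Gamma)\longrightarrow\cA:=\cS(\Sigma)\,.
\label{quotient}
\ee
Reading crossings as braidings identifies $\cA$ with the skein algebra of ribbon graphs in $\Sigma\times[0,1]$, where $ab$ is $a$ stacked above $b$. This is the topological presentation of the moduli algebra \cite{BFK2,BZBJ,BFR}, and it is the one we use.

\subsection{Kinematical Scalar Product and Tubes}

{\bf Evaluation on a handlebody:}
A net on the boundary of a handlebody has a canonical evaluation $Z$ \cite{BFK,Walker}. Cut the handlebody into balls along disjoint discs. If the strands $U_1,\dots,U_k$ cross the boundary of a disc, close them with $\alpha$ on one side of the cut and with $\alpha^*$ on the other. Then multiply the evaluations of the resulting nets on spheres, and sum over orthonormal bases of the spaces $\Hom(1,U_1\otimes\dots\otimes U_k)$.

The sum $\sum\alpha\alpha^*$ is the projector on invariant vectors. It commutes with all intertwiners, so $Z$ respects isotopies and local relations. Adding a disc only expands a pairing in an orthonormal basis. Any two systems of discs are related by isotopies and by adding and removing discs, so $Z$ does not depend on the system. The projector also commutes with braidings, so $Z$ is unchanged when the net is pushed into the handlebody and moved there.

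Let $F$ be connected with non-empty boundary, so that $F\times[0,1]$ is a handlebody. For two nets with the same boundary labels, place $b$ on the bottom and $\bar a$ on the top, join their ends by vertical strands, and set
\be
\la a,b\ra_F=Z(\bar a\cup b)\,.
\ee
Cutting across the edges of a spine shows that spin networks with different edge labels are orthogonal. For equal labels $x_e$, the product is $\prod_e d_{x_e}^{-1}\prod_v\Tr\,a_v^*b_v$. This is the usual kinematical scalar product, and it is positive definite.

\medskip

{\bf The tube algebra:}
Nets on an annulus with the label $X$ on both boundary circles are called tubes. They form the algebra
\be
\cT_X=\bigoplus_x\Hom(x\otimes X,X\otimes x)\,,
\ee
where $x$ labels the loop around the annulus. The adjoint $e^*$ is $\bar e$ followed by the reflection that exchanges the two circles. Tubes act on nets by gluing along a boundary circle. Sliding a tube from the bottom to the top of the handlebody gives $\la a,eb\ra_F=\la e^*a,b\ra_F$.

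In particular, $\tr\,e=\la1,e\ra$ is a faithful positive trace on $\cT_X$. The tube with label $x$ and intertwiner $\alpha$ has norm $d_x^{-1/2}\|\alpha\|_2$, and different labels are orthogonal. The tubes $d_x^{1/2}\alpha$, with $\alpha$ running over orthonormal bases, thus form an orthonormal basis of the completion $L^2(\cT_X)$. We call them standard tubes. Left and right multiplications by tubes are bounded on $L^2(\cT_X)$ \cite{PSV}, and we write $\cM_X$ for the von Neumann algebra generated by the left multiplications.

\section{The Physical Scalar Product}
\label{sec:product}

Let $B_f^x$ be the operator that adds a loop labelled $x$ around the hole in the face $f$. The physical scalar product inserts the character expansion of a delta function on each face \cite{NP,Pranzetti}:
\be
\la a,b\ra_\ph=\sum_{\{x_f\}}\ \prod_f d_{x_f}\ \Big\la a,\prod_f B_f^{x_f}\,b\Big\ra_{\Sigma_\Gamma}\,.
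\label{phys}
\ee
This is the Turaev-Viro amplitude of $\Sigma\times[0,1]$ with boundary states $a$ and $b$. Our first result is the following.

\medskip

{\bf Theorem 1.} {\it For $g\geq2$ and $0<q<1$, the sum \eqref{phys} converges absolutely and depends only on the classes of $a$ and $b$ in $\cA$. It defines a positive semi-definite Hermitian form on $\cA$, which is independent of $\Gamma$.}

\medskip

We prove convergence and independence of the graph from a single estimate. We then derive a cutting formula, which gives positivity, and finish with the action of the Wilson loops.

\subsection{Convergence and Independence of the Graph}

{\bf The belt estimate:}
Suppose that $\Hom(x,U\otimes y\otimes U')\neq0$, and put $\delta=d_Ud_{U'}$. Then $x$ occurs in $U\otimes y\otimes U'$, and $y$ occurs in $\bar U\otimes x\otimes\bar U'$. Comparing quantum dimensions gives
\be
\delta^{-1}d_x\leq d_y\leq\delta\,d_x\,,\qquad\qquad
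\sum_y\dim\Hom(x,U\otimes y\otimes U')\leq\delta^2\,.
\label{neighbours}
\ee
So fusion with fixed representations changes dimensions by a bounded factor and produces a bounded number of terms.

Now fix two nets $a,b$ on a connected surface $F$ with boundary. A {\it belt} $\beta$ consists of the circles $\partial F\times\{\frac12\}$, oriented as $\partial F$ and subdivided by $k\geq0$ vertices. Its arcs carry irreducible labels. Its vertices carry intertwiners of unit norm, to which the free ends of $\bar a$ and $b$ are attached. Let $x$ be any one of the labels of $\beta$. We claim that $Z(\bar a\cup\beta\cup b)$ vanishes unless every label of $\beta$ occurs in $U\otimes x\otimes U$, and that
\be
\big|Z(\bar a\cup\beta\cup b)\big|\leq C\,d_x^{\,\chi(F)-k/2}\,.
\label{belt}
\ee
Here $\chi$ is the Euler characteristic. The representation $U$ and the constant $C$ do not depend on the labels or the intertwiners of $\beta$.

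To see this, cut $F$ into $n_0$ discs along $n_1$ arcs that avoid the vertices, so that $n_0-n_1=\chi(F)$. This cuts $F\times[0,1]$ into $n_0$ balls. The belt crosses the boundary of each cutting disc twice, and the cut creates one new vertex of unit norm on each side. On each ball, the belt has become a single equator. The two hemispheres contain fixed parts of $\bar a$ and $b$.

Consider an equator with labels $y_1,\dots,y_r$, and read its vertices as maps $\alpha_i:y_i\to U_i\otimes y_{i+1}\otimes U_i'$, where $U_i,U_i'$ are fixed. Since $y_i$ is irreducible and $\|\alpha_i\|_2=1$, the operator norm of $\alpha_i$ is $d_{y_i}^{-1/2}$. The evaluation of the sphere is the quantum trace over $y_1$ of the composite of the $\alpha_i$ with two fixed intertwiners. It is therefore bounded by $C\,d_{y_1}\prod_id_{y_i}^{-1/2}$.

As $F$ is connected, any two labels are linked by a chain of vertices of bounded length. This gives the vanishing statement. By \eqref{neighbours}, all dimensions are comparable to $d_x$ and the cuts produce a bounded number of terms. There are $k+2n_1$ vertices in total, so the product over the balls is at most $C\,d_x^{\,n_0-n_1-k/2}$. This is \eqref{belt}.

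\medskip

{\bf Convergence:}
The face loops in \eqref{phys} form a belt with $k=0$. Once the label $x$ of one face is chosen, a bounded number of terms survive. The number of faces plus $\chi(\Sigma_\Gamma)$ equals $2-2g$, so each term is $O(d_x^{2-2g})$. The sum converges absolutely by \eqref{zeta}. It is Hermitian because the adjoint of $B_f^x$ is $B_f^{\bar x}$.

\medskip

{\bf The flatness constraints:}
Let $b$ contain a strand $y$ that follows an arc $A$ of the boundary of a hole, and let $b'$ have this strand along the complementary arc $A'$. Let $b_0$ be their common part, which has two free ends. We fuse the strand with the face loop using \eqref{complete}. Leaving the other face loops implicit, we get
\be
d_x\,\la a,B^xb\ra=\sum_z\sum_\alpha d_x\,d_z\,Z\big(\bar a\cup\beta_{x,z,\alpha}\cup b_0\big)\,.
\ee
The belt $\beta_{x,z,\alpha}$ carries $z$ on $A$, $x$ on $A'$, and $\alpha,\alpha^*$ at the two junctions. Fusing the strand of $b'$ with a face loop $z$ expresses $d_z\la a,B^zb'\ra$ as the sum of the same terms over $x$ and $\alpha$, since bending legs preserves orthonormal bases.

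By \eqref{belt} with $k=2$, each term is $O(d_x^{2-2g})$ once the weights of the other faces are included. For each $x$, a bounded number of terms survive. The series is thus absolutely convergent, and exchanging the sums over $x$ and $z$ gives $\la a,b\ra_\ph=\la a,b'\ra_\ph$. Hence the form descends to $\cA$.

\medskip

{\bf Changing the graph:}
The definition \eqref{phys} and the arguments above only use the finite non-empty set $P\subset\Sigma$ of centres of the holes. Let us add a point $p$ to $P$, and join it to a point of $P$ by an arc. Since the form depends only on classes in $\cA$, we may take representatives $a,b$ that avoid this arc. The disc lying over the arc then meets only the two adjacent face loops, $x$ and $x'$. Cutting along it gives a factor $\delta_{xx'}/d_x$, and merges them into one loop around one hole. The weight $d_xd_{x'}$ becomes $d_x$, and we recover the sum for $P$.

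Two sets $P$ and $P'$ therefore give the same form as $P\cup P'$. In particular the form is independent of $\Gamma$, and it is invariant under the mapping class group.

\subsection{Positivity}

Let us first see why positivity needs an argument. Take $K=\SU(2)$ and a graph with one face. By \eqref{belt}, $\la a,B^xa\ra=O(d_x^{1-2g})$. The $B^x$ are the orthonormal polynomials in $B^1$ for the semicircle law on $[-2,2]$. So the spectral measure of $B^1$ has a square-integrable density with respect to that law, and is supported in $[-2,2]$. Flatness, however, requires $B^1=q+q^{-1}>2$. The sum \eqref{phys} is thus not a limit of spectral projections. We will use curves that are not contractible instead.

\medskip

{\bf Cutting along closed curves:}
Let $\gamma_1,\dots,\gamma_n$ be disjoint oriented simple closed curves that cut $\Sigma$ into pieces $Q$ with $\chi(Q)<0$. We assume that the two sides of each curve lie in different pieces. Let $b$ be obtained by gluing nets $u_Q$, with the label $X_j$ crossing $\gamma_j$.

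Attach to each boundary circle of $Q$ a tube $e_j$ with a single label $x_j$. These tubes form a belt with one vertex per circle. For any fixed net $u$ on $Q$, the estimate \eqref{belt} gives
\be
\Big|\Big\la u,\big(\textstyle\bigotimes_j e_j\big)\,u\Big\ra_Q\Big|\leq C\,d_x^{\,\chi(Q)}\prod_j\|e_j\|\,,
\label{tubebound}
\ee
where $x$ is any of the $x_j$ and $\|e_j\|$ is the norm in $L^2$. Only a bounded number of products of standard tubes contribute for each $x$. Since $\chi(Q)\leq-1$, these expectation values are square-summable by \eqref{zeta}. There is thus a vector $\xi_Q\in\bigotimes_jL^2(\cT_{X_j})$, with $j$ running over the boundary circles of $Q$, such that
\be
\la u_Q,e\,u_Q\ra_Q=\tr(\xi_Q\,e)\qquad\textrm{for every product of tubes } e\,.
\ee

We now compute \eqref{phys} with one hole on each curve $\gamma_j$. What remains of $\gamma_j$ is an arc. The boundary of the disc lying over this arc is crossed by $X_j$ on the top, by $X_j$ on the bottom, and twice by the face loop $x_j$. Cutting along the disc inserts $\sum_\alpha\alpha\otimes\alpha^*$, over an orthonormal basis of $\Hom(x_j\otimes X_j,X_j\otimes x_j)$. On each side, half of the face loop closes up into a loop parallel to the boundary of the piece. Sharing the weight $d_{x_j}$ equally, we obtain a standard tube $e_j$ on the left of $\gamma_j$ and $e_j^*$ on its right. Therefore
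\be
\la b,b\ra_\ph=\sum_{e_1,\dots,e_n}\ \prod_Q\tr(\xi_Q\,e_Q)\,,
\label{cut}
\ee
where $e_Q$ is the product of the tubes $e_j$ or $e_j^*$ attached to $Q$. If a further tube $s$ is inserted at $\gamma_j$ in the second argument, then $\xi_Q$ is replaced by $s\,\xi_Q$ for the piece on the left of $\gamma_j$.

The right-hand side of \eqref{cut} is a contraction of square-summable tensors, in which each index is shared by two different tensors. By the Cauchy-Schwarz inequality it is bounded by $\prod_Q\|\xi_Q\|$, and it does not depend on the orthonormal bases.

\medskip

{\bf Two positive operators:}
Since $g\geq2$, a single curve $\gamma$ separates $\Sigma$ into two pieces of positive genus. Every $b\in\cA$ is obtained by gluing one pair $u_1,u_2$ along one label $X$, because a finite sum of such pairs can be absorbed in a direct sum of labels. By Parseval's identity, \eqref{cut} becomes
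\be
\la b,b\ra_\ph=\sum_e\tr(\xi_1e)\,\tr(\xi_2e^*)=\tr(\xi_1\xi_2)\,.
\label{two}
\ee
Tubes act on $u_1$ from the left and on $u_2$ from the right. Kinematical positivity gives, for every $e\in\cT_X$,
\be
\tr(\xi_1\,e^*e)=\la eu_1,eu_1\ra\geq0\,,\qquad\qquad\tr(\xi_2\,ee^*)=\la u_2e,u_2e\ra\geq0\,.
\ee
By Kaplansky's density theorem, these inequalities extend to all $e\in\cM_X$. Now the closure of $\{e^*e:\,e\in\cM_X\}$ in $L^2(\cT_X)$ is a self-dual cone \cite{Haagerup}: a vector belongs to it if and only if it has a non-negative scalar product with all of its elements. So $\xi_1$ and $\xi_2$ both belong to this cone, and $\tr(\xi_1\xi_2)\geq0$. This completes the proof of Theorem 1.\footnote{The last step adapts to tubes Godement's argument for square-integrable functions of positive type on a group \cite{Godement}. The proof of Theorem 1 does not use the braiding, and holds for any rigid $C^*$-tensor category with simple unit that satisfies \eqref{zeta}.}

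\subsection{Wilson Loops and Reality Conditions}

We define $\cH_\ph$ as the completion of $\cA$ modulo null vectors. The mapping class group acts on it unitarily. It remains to let the observables act.

Put $\tau(b)=\la\emptyset,b\ra_\ph$, where $\emptyset$ is the empty net. For $\SU(2)$, this is the trace of \cite{BFK}. Let $a^\vee\in\cA$ be the net $\bar a$ pushed from the top boundary into $\Sigma\times[0,1]$. The map $a\mapsto a^\vee$ is an antilinear bijection, and it reverses the orientation of a Wilson loop. Since $Z$ is unchanged when nets are pushed into the handlebody,
\be
\la a,b\ra_\ph=\tau(a^\vee b)\,.
\ee
The adjoint of a braiding is again a braiding, and not an inverse braiding. A crossing of $a$ above $b$ therefore becomes a crossing of $a^\vee$ above $b^\vee$, so that $(ab)^\vee=a^\vee b^\vee$. Writing $L_cb=cb$ and $R_cb=bc$, we obtain
\be
\la R_c\,a,b\ra_\ph=\tau(a^\vee c^\vee b)=\la a,L_{c^\vee}b\ra_\ph\,.
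\label{reality}
\ee
It follows that $L_c$ and $R_c$ preserve the null vectors. The Hilbert space $\cH_\ph$ thus carries two commuting actions of the moduli algebra, exchanged by the adjoint. They quantize the holomorphic and the antiholomorphic Wilson loops, and \eqref{reality} is the reality condition of complex Chern-Simons theory in the form used in \cite{GT}.

\section{Solving the $\SU(2)$ Theory}
\label{sec:SU2}

We now take $K=\SU(2)$, the gauge group of 3D loop gravity. Let $\gamma_1,\dots,\gamma_n$, with $n=3g-3$, be a pants decomposition in which no pair of pants is glued to itself. Such decompositions exist in every genus: arrange $2g-2$ pairs of pants in a cycle, and add a second gluing along every other link. Let $\mathcal{I}\subset\N^n$ be the set of $m=(m_j)$ whose sum around each pair of pants is even. We write $L_j$ and $R_j$ for the left and right multiplications by the Wilson loop along $\gamma_j$, in the fundamental representation $V$. Since $V$ is self-dual, they are adjoint to each other by \eqref{reality}.

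For $m\in\N$, we introduce the curves
\be
\cE_m=\big\{\,q^{m/2}z+q^{-m/2}z^{-1}\ :\ z\in\C,\ |z|=1\,\big\}\,.
\ee
They are the segment $\cE_0=[-2,2]$ and a family of confocal ellipses around it, and they are pairwise disjoint. Each carries the Lebesgue measure of the angle of $z$.

\medskip

{\bf Theorem 2.} {\it For $g\geq2$ and $0<q<1$, the physical scalar product is positive definite on $\cA$. Moreover, there is a unitary isomorphism
\be
\cH_\ph\ \simeq\ \bigoplus_{m\in\mathcal{I}}L^2\big(\cE_{m_1}\times\dots\times\cE_{m_n}\big)\,,
\label{main}
\ee
under which the closures of $L_j$ and $R_j$ are the multiplications by the $j$-th coordinate $\lambda_j$ and by $\bar\lambda_j$.}

\medskip

We first determine the kinematical spectral measures on the annulus and on the pair of pants, and then assemble them with the cutting formula.

\subsection{Wilson Loops on the Annulus and on the Pair of Pants}

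{\bf Diagrams on the annulus:}
Every net is a combination of diagrams made of non-crossing strands labelled $V$. The isotopy classes of such diagrams without contractible loops form a basis. Up to signs attached to the diagrams, this is the Kauffman bracket calculus with parameter $-q^{1/2}$ \cite{PS}.

Let $\cT_m$ and $\cM_m$ be the algebras of tubes with $m$ strands on each boundary. Let $J_m\subset\cT_m$ be the ideal spanned by tubes that factor through fewer than $m$ strands. Let $L$ and $R$ be the core loop of the annulus, passing respectively over and under all the strands. They commute with all tubes, including those that change the number of strands, and $L^*=R$.

We have $\cT_0=\C[L]$, with $R=L$. For $m>0$, the quotient $\cT_m/J_m$ is $\C[z,z^{-1}]$, where $z$ is, up to sign, the rotation by one step \cite{GL}. When the crossings of $L$ or $R$ are resolved, only the two uniform resolutions survive modulo $J_m$, so that
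\be
L\equiv q^{m/2}z+q^{-m/2}z^{-1}\,,\qquad\qquad R\equiv q^{-m/2}z+q^{m/2}z^{-1}\,.
\label{symbols}
\ee
Thus $z$ and $z^{-1}$ are linear combinations of $L$ and $R$, and $z^*=z^{-1}$. In all cases, $\cR_m=\cT_m/J_m$ is the algebra of polynomials in $\lambda,\bar\lambda$ restricted to $\cE_m$, with $L=\lambda$ and $R=\bar\lambda$. Eliminating $z$, we find that the following elements belong to $J_m$:
\be
P_0=L-R\,,\qquad\qquad P_m=L^2+R^2-(q^m+q^{-m})LR+(q^m-q^{-m})^2\quad(m>0)\,.
\ee
The equation $P_m(\lambda,\bar\lambda)=0$ defines exactly $\cE_m$ if $m>0$, and the real axis if $m=0$.

Set $D_m=\prod_{k<m}P_k$. Its image in $\cR_m$ is non-zero, since the curves are disjoint and $\cE_m$ is not contained in the real axis for $m>0$. We also have $D_mJ_m=0$, by induction on $m$. Indeed, if $D_m$ vanishes in $\cT_k$ for all $k<m$, it kills $J_m$ because it commutes with all tubes. Then $D_{m+1}=D_mP_m$ vanishes in $\cT_k$ for all $k\leq m$.

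The core loop labelled $x$ is $\chi_x(L)$ or $\chi_x(R)$, where $\chi_x$ is the Chebyshev polynomial of the second kind, $\chi_x(\zeta+\zeta^{-1})=\zeta^x+\zeta^{x-2}+\dots+\zeta^{-x}$. For $x\geq1$ we also use $t_x=\chi_x-\chi_{x-2}$, with $\chi_{-1}=0$. It satisfies $t_x(\zeta+\zeta^{-1})=\zeta^x+\zeta^{-x}$.

\medskip

{\bf The spectral measure on the annulus:}
Let $p_m\in\cM_m$ be the central projection on the orthogonal complement of $J_m$ in $L^2(\cT_m)$. We claim that:\footnote{The curves $\cE_m$ are the values of the Casimir operator on the principal series of the quantum Lorentz group, and this claim is a weak form of its Plancherel theorem \cite{BR}. We give a direct proof.}
\begin{itemize}
\item the spectrum of $L$ lies in $\cE_m$ on $p_m$, and in $\bigcup_{k<m}\cE_k$ on $1-p_m$;
\item $p_m\cM_m=L^\infty(\cE_m,\pi_m)$, where the measure $\pi_m$ induced by the trace is absolutely continuous.
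\end{itemize}

Tubes with different labels are orthogonal, so $\tr\,\chi_x(L)=0$ for $x>0$. For $m=0$ we have $p_0=1$, and these moments identify $\pi_0$ as the semicircle law on $\cE_0$.

Let $m>0$, and assume the claim for $k<m$. On $p_m$ the ideal $J_m$ acts as zero, so the algebra is generated by the unitary $z$, and $L$ is given by \eqref{symbols}. The range of $1-p_m$ is the closed span of the products $ee'$ that pass through $k<m$ strands. For a polynomial $\varphi$ we have $\varphi(L,R)\,ee'=e\,\varphi(L,R)\,e'$. The norm of this vector is bounded by a constant times the supremum of $|\varphi|$ on $\bigcup_{k<m}\cE_k$. This proves the first point.

On $\bigcup_{k<m}\cE_k$ we have $|t_x|\leq2q^{-(m-1)x/2}$. Since $\tr\,t_x(L)=0$ for $x\geq3$, it follows that
\be
\Big|\int\big(q^{mx/2}z^x+q^{-mx/2}z^{-x}\big)\,d\pi_m\Big|=\big|\tr\,(1-p_m)\,t_x(L)\big|\leq C\,q^{-(m-1)x/2}\,.
\ee
The Fourier coefficients of $\pi_m$ are therefore $O(q^{|x|/2})$, and $\pi_m$ has a continuous density.

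\medskip

{\bf The spectral measure on the pair of pants:}
Consider diagrams on a pair of pants $Q$ with $m_1,m_2,m_3$ ends on its boundary circles, where $m_1+m_2+m_3$ is even. By Dehn's classification \cite{PH}, those with no contractible loop and no arc cutting off a disc are all obtained, in a unique way, from one standard diagram $u_Q$. One twists the $j$-th circle if $m_j>0$, and adds loops parallel to it if $m_j=0$. In other words, modulo the images of the ideals $J_{m_j}$, the space of these diagrams is a free module of rank one over $\cR_{m_1}\otimes\cR_{m_2}\otimes\cR_{m_3}$, generated by $u_Q$.

Let $\xi_Q$ be the vector attached to $u_Q$ in Section \ref{sec:product}. Its top part
\be
h_Q=(p_{m_1}\otimes p_{m_2}\otimes p_{m_3})\,\xi_Q
\ee
is a square-integrable function for the measure $\pi=\pi_{m_1}\otimes\pi_{m_2}\otimes\pi_{m_3}$. We claim that {\it $h_Q\,\pi$ has a strictly positive density almost everywhere for the Lebesgue measure.}

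Put $D=D_{m_1}\otimes D_{m_2}\otimes D_{m_3}$ and $v=Du_Q$. The vector $v$ is non-zero, because the module above is free and $D$ has a non-zero image in $\cR_{m_1}\otimes\cR_{m_2}\otimes\cR_{m_3}$. Since $D_mJ_m=0$, we have $D_m=D_mp_m$. The joint spectral measure of the three boundary loops in the state $v$ is therefore
\be
\nu=|D|^2\,h_Q\,\pi\,.
\ee
It is a positive measure of total mass $\la v,v\ra_Q>0$. We view it on the torus $|z_1|=|z_2|=|z_3|=1$, as an even measure in $z_j$ when $m_j=0$, and we estimate its Fourier coefficients.

For $m>0$, equation \eqref{symbols} gives
\be
q^{mx/2}\,t_x(L)\equiv q^{mx}z^x+z^{-x}\,,\qquad\qquad q^{mx/2}\,t_x(R)\equiv z^x+q^{mx}z^{-x}\,.
\ee
So $z^{\pm x}$ is a combination of these two elements, with coefficients bounded uniformly in $x\geq1$. For $m=0$ we simply have $z^x+z^{-x}=t_x(L)$.

The tubes $\chi_x(L)$ and $\chi_x(R)$ have the single label $x$, and their intertwiner is a product of $m$ braidings of $x$ with $V$, or of their inverses. The double braiding $c^*c$ of $x$ with $V$ has eigenvalues $q^{x}$ and $q^{-x-2}$, or their inverses, depending on conventions. Hence $c^{\pm1}$ has operator norm at most $q^{-x/2-1}$. It follows that $q^{mx/2}\chi_x(L)$ and $q^{mx/2}\chi_x(R)$ are bounded in $L^2(\cT_m)$, uniformly in $x$.

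We now apply \eqref{tubebound} to the fixed net $v$, with $\chi(Q)=-1$ and with $x$ the largest of the three labels. Since $d_x\geq q^{-x}$, we find
\be
\Big|\int z_1^{k_1}z_2^{k_2}z_3^{k_3}\,d\nu\Big|\leq C\,q^{\max_j|k_j|}\,.
\ee
So $\nu$ has a real-analytic density on the torus. This density is not identically zero, hence it is positive almost everywhere. As $\pi$ is absolutely continuous and $D\neq0$ almost everywhere, the claim follows. It implies that $h_Q$ and the densities of the $\pi_{m_j}$ are separately positive almost everywhere.

\subsection{Diagonalization on the Closed Surface}

{\bf The filtration by intersection numbers:}
For $m\in\N^n$, let $\cF_m\subset\cA$ be the span of the diagrams that cross each $\gamma_j$ at most $m_j$ times. Let $\cF_{<m}$ be the sum of the $\cF_k$ with $k\leq m$ componentwise and $k\neq m$. These spaces are invariant under the $L_j$ and $R_j$, which act by inserting the tubes $L$ and $R$ at $\gamma_j$. For $m\in\mathcal{I}$, let $b_m$ be the diagram obtained by gluing the standard diagrams $u_Q$. The description of the pair of pants gives
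\be
\cF_m=\C[L_1,R_1,\dots,L_n,R_n]\,b_m+\cF_{<m}\,,
\label{span}
\ee
and the class of $\varphi(L,R)\,b_m$ modulo $\cF_{<m}$ depends only on the restriction of the polynomial $\varphi$ to $\cE_{m_1}\times\dots\times\cE_{m_n}$. For $m\notin\mathcal{I}$ we have $\cF_m=\cF_{<m}$. A bar will denote the closure in $\cH_\ph$.

\medskip

{\bf Spectral projections:}
Let $b\in\cF_m$ be a diagram and $\varphi$ a polynomial. The cutting formula \eqref{cut}, together with the spectrum found on the annulus, gives
\be
\big|\la b,\varphi(L_j,R_j)\,b\ra_\ph\big|\leq C_b\,\sup\Big\{|\varphi(\lambda,\bar\lambda)|\ :\ \lambda\in\textstyle\bigcup_{k\leq m_j}\cE_k\Big\}\,.
\label{sup}
\ee
With $r=q^{m_j/2}+q^{-m_j/2}$, this yields $\|L_j^Nb\|\leq C_b'\,r^N$ for all $N$, and by linearity the same bound holds for every $b\in\cF_m$. Since $L_j$ commutes with its adjoint $R_j$, we have $\|L_jb\|^2\leq\|b\|\,\|L_j^2b\|$. The sequence $\|L_j^Nb\|$ is thus log-convex, which forces $\|L_jb\|\leq r\|b\|$.

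The $L_j$ are therefore commuting bounded normal operators on each $\overline{\cF}_m$. By \eqref{sup}, the spectrum of $L_j$ on this space lies in $\bigcup_{k\leq m_j}\cE_k$. The spaces $\overline{\cF}_m$ are reducing and their union is dense, so the closures of the $L_j$ are commuting normal operators on $\cH_\ph$.

Let $\Pi_m$ be their joint spectral projection on $\cE_{m_1}\times\dots\times\cE_{m_n}$. These projections are mutually orthogonal, and
\be
\Pi_m\,\cF_k=0\quad\textrm{unless}\quad k\geq m\,.
\label{triangular}
\ee
We also have
\be
b_m-\Pi_mb_m\in\overline{\cF}_{<m}\,.
\label{lower}
\ee
Indeed, let $\Pi^{(j)}$ be the spectral projection of $L_j$ on $\cE_{m_j}$. If $m_j=0$, then $\Pi^{(j)}b_m=b_m$. If $m_j>0$, the polynomial $P_{m_j}$ does not vanish on $\bigcup_{k<m_j}\cE_k$. Then $(1-\Pi^{(j)})\,b_m=\psi(L_j)\,P_{m_j}(L_j,R_j)\,b_m$, for a function $\psi$ that is continuous on $\bigcup_{k\leq m_j}\cE_k$. Since $P_{m_j}\in J_{m_j}$, this vector lies in $\overline{\cF}_{<m}$. That space is invariant under all the spectral projections, and $\Pi_m=\prod_j\Pi^{(j)}$, so \eqref{lower} follows.

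Let $\cH_m$ be the closed subspace generated from $\Pi_mb_m$ by the $L_j$ and $R_j$. By induction on $m$, equations \eqref{span} and \eqref{lower} give $\overline{\cF}_m=\bigoplus_{k\leq m}\cH_k$, with $k\in\mathcal{I}$. Hence
\be
\cH_\ph=\bigoplus_{m\in\mathcal{I}}\cH_m\,.
\ee

\medskip

{\bf The physical spectral measure:}
It remains to identify each $\cH_m$. The cutting formula computes $\la b_m,\prod_j\varphi_j(L_j)\,b_m\ra_\ph$ for polynomials $\varphi_j$ in $\lambda,\bar\lambda$, and therefore for continuous functions by uniform approximation. Take $\varphi_j$ supported on $\cE_{m_j}$, which is possible because the curves are disjoint. Then $\varphi_j(L)=\varphi_j(L)\,p_{m_j}$, so each $\xi_Q$ in \eqref{cut} may be replaced by $h_Q$. On the range of $p_{m_j}$, the contraction over $e_j$ is the integral against $\pi_{m_j}$. The joint spectral measure of $\Pi_mb_m$ is thus
\be
d\mu_m=\prod_Qh_Q\ \prod_{j=1}^nd\pi_{m_j}\,.
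\label{measure}
\ee
Each factor is positive almost everywhere and each $\pi_{m_j}$ is absolutely continuous. So $\mu_m$ is equivalent to the Lebesgue measure. By the spectral theorem $\cH_m\simeq L^2(\mu_m)$, and multiplying by the square root of the density gives \eqref{main}.

For example, when $m=0$ the standard diagram is empty. Three loops around a pair of pants evaluate to $d_x^{-1}$ if they all carry the same label $x$, and to zero otherwise. Thus
\be
h_Q=\sum_{x\in\N}\frac{\chi_x(\lambda_1)\,\chi_x(\lambda_2)\,\chi_x(\lambda_3)}{d_x}\,,\qquad\qquad\la\emptyset,\emptyset\ra_\ph=\int d\mu_0=\sum_{x\in\N}d_x^{2-2g}\,,
\ee
which are the familiar amplitudes of $q$-deformed Yang-Mills theory \cite{GRRY}.

\medskip

{\bf Absence of null states:}
Let $a\in\cA$ be non-zero. By \eqref{span} and induction on $m$, we can write it as a finite sum $a=\sum_m\varphi_m(L,R)\,b_m$, in which each polynomial $\varphi_m$ has a non-zero restriction to $\cE_{m_1}\times\dots\times\cE_{m_n}$. Choose $m$ maximal among the indices that occur. By \eqref{triangular}, $\Pi_ma=\varphi_m(L,R)\,\Pi_mb_m$, so that
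\be
\la a,a\ra_\ph\geq\|\Pi_ma\|^2=\int|\varphi_m|^2\,d\mu_m>0\,.
\ee
This completes the proof of Theorem 2.

\medskip

By \eqref{quotient}, a combination of spin networks on any graph has zero physical norm if and only if it is a combination of flatness constraints. The physical Hilbert space of loop gravity is therefore the completion of the moduli algebra itself.

The spectrum has a direct geometric meaning. The trace of a $\SL(2,\C)$ holonomy is $\lambda=2\cosh\frac12(\ell+i\theta)$, where $\ell\geq0$ is the translation length in hyperbolic space and $\theta$ is the twist angle. The condition $\lambda_j\in\cE_{m_j}$ then reads
\be
\ell_j=m_j\,|\ln q|\,,
\ee
with $\theta_j$ arbitrary. The lengths are discrete and the angles are continuous. Together they label the physical states without degeneracy.

\section*{Conclusion}

We have shown that the Turaev-Viro sum at real $q$ defines a physical Hilbert space on every closed surface of genus $g\geq2$, independently of the graph. The main step was to cut the surface along a separating curve. The norm of a state then becomes the trace of a product of two positive operators attached to the tube algebra, and the decay needed for this trace to exist comes from the negative Euler characteristic of the two halves.

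For $\SU(2)$, the Hilbert space is the completion of the moduli algebra for the trace of \cite{BFK}, and it is diagonalized by the complex lengths of a pants decomposition. This gives a quantum counterpart, in higher genus, of the equivalence found in \cite{DLP} for the classical phase space of the torus. On the torus itself the sum \eqref{phys} diverges, and its renormalized version is already known to be the trace of the non-commutative torus \cite{BFK}.

Some questions remain open. In higher rank we have proved that the scalar product is positive semi-definite, but not that it is definite on $\cA$; our argument for $\SU(2)$ uses the fact that the diagrams on a pair of pants form a module of rank one. We have also determined the class of the measures $\mu_m$ without putting their densities in closed form. Such a formula would allow a direct comparison with the localization integrals of \cite{GT} and with the representations of \cite{BNR}.

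\end{document}
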